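# Transverse universal links from plane trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Casals and Etnyre that there is an explicit four-component transverse link in the standard contact 3-sphere along which every closed contact 3-manifold is a contact branched cover. Our link is the closure of the 3-braid σ₁²σ₂⁻² together with its axis. The proof consists of lifting a loop under two polynomials. A last section deduces that there is a universal transverse knot.

## 1. Introduction

Contact 3-manifolds are closed, connected and oriented, and contact structures are positive and co-oriented. A transverse link in (S³, ξ_std) is *universal* if every contact 3-manifold is a contact branched cover of (S³, ξ_std) along it.

**Previous results.** Smooth universal links and knots are due to Thurston [Th] and to Hilden, Lozano and Montesinos [HLM]. Casey [Ca] raised the contact question and showed that no transverse figure-eight knot is universal. Zapata [Za] extended this to many twist knots.

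Casals and Etnyre [CE] proved that universal transverse links exist, by exhibiting one with four components. Theirs is the only proof I know of. Rodríguez-Viorato [RV], using their theorem as input, obtained a universal transverse knot in a 51-page paper.

**Results.** Let L be the transverse closure of σ₁²σ₂⁻² ∈ B₃ together with its braid axis.

**Theorem A.** *Every contact 3-manifold is a contact branched cover of (S³, ξ_std) along the four-component link L. Moreover, every transverse link in (S³, ξ_std) is a sublink of the preimage of L under a contact branched covering (S³, ξ_std) → (S³, ξ_std) along L.*

The first sentence is the Casals–Etnyre theorem, with L in place of the four-component link that they draw. I make no claim about their particular diagram. What is new is the link L, the second sentence, and the proof, which is complete in Sections 2 and 3. Section 4, which is not needed for Theorem A, gives a short proof of Rodríguez-Viorato's theorem.

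**What is simpler.** The proof in [CE] rewrites the labelled branch locus of a simple 3-fold cover in three steps. It uses covering moves, justified by showing that certain lifted balls are tight and hence standard. It adds sheets using convex spheres and contact connected sums. It then follows the link through several coordinate models.

None of this is needed here. We never alter the given cover or look at its monodromy, and we use no classification of contact structures. The contact geometry reduces to linear interpolation of 1-forms.

**Results used.** Like [CE], we start from the first two of the following.

1. (Giroux [Gi].) Every contact 3-manifold is a contact branched cover of (S³, ξ_std) along some transverse link, which depends on the manifold.
2. (Bennequin [Ben].) Every transverse link in (S³, ξ_std) is transversely isotopic to a closed braid.
3. (Riemann's existence theorem; see [LZ, §2.2].) Let T be a finite plane tree whose vertices are coloured alternately black and white. There is a polynomial f_T with critical values in {0,1} such that f_T⁻¹[0,1] is T, up to an orientation-preserving homeomorphism of ℂ. The black vertices lie over 0 and the white vertices over 1.

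We also use Gray stability and the extension of transverse isotopies to contact isotopies [Ge2].

**Credit.** The strategy of composing a given cover with self-covers of S³ goes back to the smooth theory and is also that of [CE]. Covers of the disc encoded by trees are applied to transverse braids in [RV]. Lemma 3 combines a polynomial used by Belyi [Bel] with Artin's two generators of the braid group [Ar]. I have not seen the unpublished [Th], and I claim no priority for the topological content of Lemma 3.

## 2. From maps of the plane to contact branched covers

### The lifted contact structure

Let p: M → Y be a branched covering. Thus p is orientation preserving and locally of the form (z,t) ↦ (zᵏ,t), and its critical set R maps onto a link, the *branch set*. As in [CE], "branched along C" means that the branch set is contained in C.

Suppose the branch set is transverse to ker α. For any 1-form μ on M, the form α_s = p\*α + sμ satisfies

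$$\alpha_s\wedge d\alpha_s=p^*(\alpha\wedge d\alpha)+s\,(p^*\alpha\wedge d\mu+\mu\wedge p^*d\alpha)+s^2\,\mu\wedge d\mu. \tag{1}$$

Call μ *admissible* if p\*α ∧ dμ > 0 along R. The first term of (1) is nonnegative, and positive off R. Along R the map p has rank one, so p\*dα = 0 there. Hence, for admissible μ, the form α_s is contact for all small s > 0.

The usual lifted contact structure [Go, Ge1, ÖN] is obtained by taking for μ a cut-off of r²dθ in an arbitrarily thin tube around R. Admissible forms make up a convex set, so by Gray stability they all give this structure. A link on which p\*α > 0 stays transverse during these deformations, so its transverse type is also well defined.

For transverse links B ⊂ (M,ξ) and C ⊂ (Y,η), write

$$(M,B)\preceq (Y,C)$$

if, up to contactomorphism of the pair (M,B), there is a contact branched covering p: M → Y along C such that B is a union of unramified components of p⁻¹(C). We allow B = ∅. We omit the ambient manifold when it is (S³, ξ_std).

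**Lemma 1.** *The relation ⪯ is transitive.*

*Proof.* Let q and p realize (X,E) ⪯ (M,B) and (M,B) ⪯ (Y,C). Since p is a local diffeomorphism near B, the composite pq is a branched covering along C, and it is unramified on E.

Choose an admissible μ for p that vanishes on a neighbourhood U of B. Choose an admissible ν for q that is supported in q⁻¹(U). For small s, the contact structure of X is defined by

$$q^*(p^*\alpha+s\mu)+s\nu=(pq)^*\alpha+s\,(q^*\mu+\nu).$$

The same s serves for both perturbations because their supports are disjoint. The form q\*μ + ν is admissible for pq. ∎

### Closed braids

On the unit sphere in ℂ² put z = ρe^{iθ} = z₁/|z₂| and t = arg z₂. Then

$$S^3=(\mathbb C\times S^1)\cup A,\qquad \xi_{std}=\ker(dt+\lambda),\qquad \lambda=\rho^2d\theta,$$

where A = {z₂ = 0} is the axis. Near A we have coordinates (θ,u), with u = e^{it}/ρ.

A closed braid B ⊂ ℂ × S¹ becomes transverse when z is multiplied by a small ε > 0. Call the result εB. The same scaling applies to an isotopy of closed braids. So the braid isotopy class of B determines transverse links, which we denote by B and B ∪ A. Our convention is that σᵢ is a counterclockwise half twist and words are read from left to right.

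**Lemma 2.** *Let P(z,t) = (f_t(z), mt) be a branched covering of ℂ × S¹, with m ≥ 1 and f_t(z) = z^N for large |z|. Let C be a closed braid containing the branch set, and let B be a union of unramified components of P⁻¹(C). Then B ⪯ C ∪ A. If m = 1, then B ⪯ C.*

The lemma applies when f_t is a fixed nonconstant polynomial, or a loop of polynomials with constant leading term. Indeed, cutting off the lower-order terms far away creates no critical points and does not change P⁻¹(C). A substitution z ↦ cz then makes the leading coefficient 1.

*Proof.* Rescale source and target so that B and C lie in {ρ < 1}, P preserves {ρ ≤ 1}, and f_t(z) = z^N near ρ = 1. For small ε, define p on V = {ρ ≤ ε} by

$$p(\varepsilon z,t)=(\varepsilon f_t(z),\,mt).$$

Extend it smoothly by p(ρ,θ,t) = (ψ(ρ), Nθ, mt), where ψ′ > 0 and ψ(ρ) = ρ^m for large ρ. Near A this map is (θ,u) ↦ (Nθ,u^m). So p is a branched covering of S³ along εC ∪ A, and it is unramified over A if m = 1.

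Define ξ_std by the form α = h(ρ)dt + g(ρ)dθ, where g = ρ²h and h > 0. Choose h so that h = 1 for ρ ≤ 1, g is constant for large ρ, and h′ ≤ 0 ≤ g′. (Take h′/h = −2χ/ρ, for a cut-off function χ rising from 0 to 1.) This form extends smoothly over A. We claim that

$$\Omega=p^*\alpha\wedge d\alpha+\alpha\wedge p^*d\alpha>0\quad\text{everywhere.}$$

* On V, in the unscaled coordinate z, we have α = dt + ε²λ and p\*α = m dt + ε²P\*λ. So Ω = ε² dt ∧ (m dλ + P\*dλ) + O(ε⁴). This is positive for small ε, because dt ∧ P\*dλ ≥ 0.
* Off V ∪ A, we have p\*α = H(ρ)dt + G(ρ)dθ with H, G > 0 and H′ ≤ 0 ≤ G′. So Ω = (Hg′ − Gh′ + hG′ − gH′) dt ∧ dρ ∧ dθ. All four terms are nonnegative, and g′ and h′ never vanish together.
* Along A, we have p\*α = Nα. So Ω = N α ∧ dα + N⁻¹p\*(α ∧ dα) > 0.

Thus μ = α is admissible, and by (1) the form p\*α + sα is contact for *every* s > 0. The forms (1−s)p\*α + sα, for 0 < s ≤ 1, therefore join the lifted contact structure to ξ_std. For small ε, both α and p\*α are positive on εB, so εB is transverse throughout. Gray stability finishes the proof. ∎

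## 3. Two trees

Let a and b be the counterclockwise circles |z| = ½ and |z−1| = ½, regarded as loops based at ½. For a word w in a and b, let K_w be the closed 3-braid with two constant strands at 0 and 1 and a third strand that follows w. As braids, a = σ₁² and b = σ₂². In particular

$$L=K_{ab^{-1}}\cup A.$$

Lifts under f_T are easy to describe. The preimage of a ∪ b consists of one topological circle around each vertex of T, passing through the midpoints of the edges at that vertex. The discs bounded by these circles are disjoint, except that the discs of adjacent vertices touch at the midpoint of their common edge.

*A lift of a runs counterclockwise along a black circle from one midpoint to the next. A lift of b does the same along a white circle.*

Orientation-preserving homeomorphisms of ℂ preserve the isotopy class of a closed braid. So we may draw this pattern of touching discs with any shapes and sizes.

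### A star reduces every braid to three strands

**Lemma 3.** *For every closed braid B there is a word w with B ⪯ K_w.*

*Proof.* Adding trivial strands if necessary, assume that B has n ≥ 3 strands. Let T be a star with a black centre and n−1 edges, with one arm prolonged by one more edge. (Here f_T is a multiple of z^{n−1}(1−z).) Lifting loops gives a homomorphism

$$\pi_1(\mathbb C\setminus\{0,1\},\tfrac12)\longrightarrow B_n,$$

where Bₙ is the braid group of the n midpoints. We show that it is onto.

Let x₁ be the midpoint of the extra edge. Let x₂, …, xₙ be the midpoints on the central circle in clockwise order, starting on the prolonged arm. Join x₁ to x₂ along T, and join x₂, …, xₙ consecutively along the central circle. These arcs form an embedded path, so the half twists on them are standard generators σ₁, …, σ_{n−1}.

A point that goes round the circle of a leaf encloses no other point and contributes nothing. Hence b lifts to σ₁. The loop a lifts to the rotation of x₂, …, xₙ by one place, which is σ₂⋯σ_{n−1}. So the image contains σ₁ and δ = σ₁⋯σ_{n−1}. Since δσᵢδ⁻¹ = σᵢ₊₁ for i ≤ n−2, the image is all of Bₙ.

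Choose a word w whose lift has closure B, and apply Lemma 2 to P(z,t) = (f_T(z), t). ∎

### A comb reduces every word to ab⁻¹

**Lemma 4.** *For every word w we have K_w ⪯ L.*

*Proof.* Since a^e = b^{−e}(b^e a^e), we can write w as a product of factors b^e and b^e a^e, with e = ±1.

**The tree.** Start with a long horizontal path, the *spine*, whose left end is black and whose right end is white. Attach three leaves to each end. For each factor of w, from left to right, attach a *tooth* as follows.

* If e = +1, attach a black vertex above a white vertex of the spine. If e = −1, attach a white vertex below a black vertex of the spine.
* Give the new vertex one leaf if the factor is b^e, and two leaves if it is b^e a^e.

Keep the teeth and the two ends at least ten edges apart from one another. Call this tree T, and let m be its number of edges. Here is the tree for b·(b⁻¹a⁻¹), with `*` black and `o` white.

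```
              o
              |
    o         *                   *
    |         |                   |
o---*-- ... --o-- ... --*-- ... --o---*
    |                   |         |
    o                   o         *
                       / \
                      *   *
```

Draw the spine circles as equal round circles centred on the real axis. Draw the circle of each tooth as a very small round circle, tangent to its spine circle at the top or bottom point.

**The route.** Let c(τ) be a lift of the periodic path ab⁻¹ab⁻¹⋯, where each letter takes one unit of time. It runs counterclockwise on black circles and clockwise on white ones, and it changes circle at every midpoint.

So c travels to the right, under the black spine circles and over the white ones, and goes once round each tooth on the way. It then goes round the right end circle, returns along the other halves of the spine circles without meeting any tooth, and goes round the left end circle. It uses each of the 2m arcs once, so its period is 2m. A tooth or end circle with k leaves takes time 2k+1, counting the leaves.

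Consider three *cars*

$$c_1(\tau)=c(\tau),\qquad c_2(\tau)=c(\tau-2),\qquad c_3(\tau)=c(\tau-6).$$

The delays are even, so these are three distinct lifts of the same periodic path. They form a closed 3-braid B, which consists of unramified components of the preimage of K_{ab⁻¹} under P(z,t) = (f_T(z), mt). By Lemma 2, B ⪯ L. It remains to show that B is isotopic to K_w as a closed braid.

**Reading the braid.** A car spends one unit of time on a leaf circle, and meanwhile no other car is in the disc it bounds. So we may contract these loops, and let the car wait for one unit instead.

We now record a crossing whenever two cars exchange the order of their real parts. Start with all three cars heading right, before the first tooth. Their order from left to right is c₃, c₂, c₁. On the spine they move in single file, so crossings occur only at the teeth and the ends.

*Two cars at a tooth.* If the leader leaves the tooth before the follower arrives, they do not cross, because the tooth is small. Otherwise they make one full twist of sign e.

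To see this for e = +1, follow the vector from the follower to the leader. It starts and ends in the right half-plane. While only the leader is on the tooth, its argument lies in [0,π]. While both are on the tooth, at angles φ, φ′ ∈ [0,2π] from the bottom point, its argument is (φ+φ′)/2. While only the follower remains, its argument lies in [π,2π]. So it makes one counterclockwise turn. The case e = −1 is the mirror image.

*A tooth with one leaf.* The cars occupy it during the time intervals [0,3], [2,5] and [6,9], measured from the arrival of c₁. Only c₁ and c₂ meet, and we read σ₂^{2e} = b^e.

*A tooth with two leaves.* The intervals are [0,5], [2,7] and [6,11]. First c₁ and c₂ twist. After c₁ has left, c₂ and c₃ twist. We read σ₂^{2e}σ₁^{2e} = b^e a^e.

*The ends.* An end circle takes time 7, which exceeds every delay. So each pair of cars exchanges order exactly once there, with both cars on that circle, the leader on its lower half and the follower on its upper half. The three crossings are all negative at the right end and all positive at the left end. They give Δ⁻¹ and Δ respectively, where Δ = σ₁σ₂σ₁ = σ₂σ₁σ₂.

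Altogether B is the closure of wΔ⁻¹Δ = w. ∎

**Proof of Theorem A.** By Bennequin's theorem and Lemmas 3 and 4, every transverse link B satisfies B ⪯ K_w ⪯ L for some w. By Lemma 1, B ⪯ L, which is the second assertion.

Given (M,ξ), Giroux's theorem provides a transverse link B with (M,∅) ⪯ B. By Lemma 1 again, (M,∅) ⪯ L. ∎

## 4. A universal knot

**Theorem B** (existence is due to Rodríguez-Viorato [RV]). *There is a universal transverse knot. It can be taken to be a closed 21-braid.*

*Proof.* By Bennequin's theorem and Lemma 3, L ⪯ K_w for some w. By Theorem A and Lemma 1, it suffices to find a closed 21-braid K that is a knot and satisfies K_w ⪯ K.

**The cover.** Put ω = e^{2πi/21} and f(z) = (22z − z²²)/21. Then f(ωz) = ωf(z). The critical points are the ωʲ, for j ∈ ℤ/21. They are simple, and f maps each segment [0,ωʲ] homeomorphically onto itself.

Cut the target along the rays R_j = [1,∞)ωʲ. There are 22 sheets; let ∗ be the one containing 0. Crossing R_j exchanges ∗ with one other sheet, which we call j. These 21 sheets are distinct because the cover is connected. Sheet j extends across the other rays to an open disc E_j, which f maps diffeomorphically onto ℂ∖R_j. The discs E_j are disjoint, and ωE_j = E_{j+1}.

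Let S = {0,2,6}. Mark the three points of E₁₄ over ωʲ, for j ∈ S, and mark all their rotations by powers of ω. Each E_j then contains three marked points.

For each j ∈ S, join 0 to ωʲ by an arc that crosses R_{j+1} once and otherwise avoids the rays, except at its endpoint. Take these three arcs disjoint away from 0, and let D be a thin disc neighbourhood of their union. The monodromies of the three critical values in D are the disjoint transpositions (0 1), (2 3) and (6 7). So f⁻¹(D) consists of three *double discs*, each with one critical point, together with copies of D. For j ∉ {0,1,2,3,6,7}, one such copy D_j lies in E_j.

The marked points over D lie in the discs E_{14+j−j′}, for j, j′ ∈ S. Thus three of them lie in D₁₄, and the other six lie one each in D₈, D₁₀, D₁₂, D₁₆, D₁₈ and D₂₀.

**A loop of covers.** First run the loop

$$f_s(z)=e^{22is/21}f(e^{-is/21}z)=(22e^{is}z-z^{22})/21,\qquad 0\le s\le 2\pi.$$

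It permutes the critical values by the 21-cycle ωʲ ↦ ω^{j+1}. Their preimages rotate rigidly through the angle 2π/21, so the marked set returns to itself.

Next move the three critical values in D along a pure braid γ in D, to be chosen below. On each double disc, compose f with a loop of compactly supported diffeomorphisms of int D that starts at the identity and drags that disc's critical value along its strand. Such a loop exists because a single strand is a contractible loop in D. Elsewhere leave f unchanged.

Together the two stages define a branched covering P of ℂ × S¹ with m = 1. Its branch set is a closed 21-braid K, and K is a knot. The marked points trace out a union B of unramified components of P⁻¹(K). By Lemma 2, after the cut-off described there, B ⪯ K.

**Identifying B.** In the second stage, the three points in D₁₄ perform γ. The six other moving marked points are alone in their discs D_j, so we may make them stationary. Now shrink each E_j towards a point, equivariantly under ω. This isotopes B to an arbitrarily thin three-strand cable, with pattern γ, of the closed braid O traced by 21 points rotating through 2π/21.

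The braid O is the closure of σ₁⋯σ₂₀, an iterated positive stabilization of the trivial 1-braid. So it is transversely isotopic to {0} × S¹ (see [OS]). Extend this isotopy to a contact isotopy. It carries a sufficiently thin cable to the transverse closure of the 3-braid γΔ^{2k}, where the integer k records the change of framing and does not depend on γ.

Choose γ = wΔ^{−2k}, which is a pure braid. Then B is transversely isotopic to K_w, so K_w ⪯ K. ∎
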